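\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand\C{\mathbb{C}}
\newcommand\G{\mathcal{G}}
\newcommand\Gxx{\mathcal{G}^x_x}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Prim{\operatorname{Prim}}

\begin{document}

\title{Eigenvectors and induced ideals in groupoid C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Christensen and Neshveyev showed that in a C$^*$-algebra of an \'etale groupoid every proper ideal lies inside an induced primitive ideal. We give a short proof that uses only the extension of pure states and the action of the groupoid on eigenvectors of the diagonal. We then recover their description of the maximal ideals, and their classification of the primitive ideals for graded groupoids, the latter without using the Effros--Hahn conjecture.
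\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a locally compact \'etale groupoid, not necessarily Hausdorff or second countable, with unit space $X$. Let $C^*_\nu(\G)$ be the completion of $C_c(\G)$ in any C$^*$-norm dominating the reduced one. This norm determines completions $C^*_\nu(\Gxx)$ of the isotropy group algebras, whose ideals can be induced to $C^*_\nu(\G)$, see Section~\ref{ssec:ind}. The main theorem of Christensen and Neshveyev in~\cite{CN2} is the following.

\begin{mainthm}\label{thm:A}
Let $I$ be a proper ideal of $C^*_\nu(\G)$, and write $C_0(X)\cap I=C_0(U)$ with $U\subset X$ open. For each $x\in X\setminus U$ one can find $J\in\Prim C^*_\nu(\Gxx)$ with $I\subset\Ind J$.
\end{mainthm}

The proof in \cite{CN2} goes through the restriction map $C^*_\nu(\G)\to C^*_\nu(\Gxx)$. It rests on an analysis of the multiplicative domain of this map and on a limit formula for the norm of $C^*_\nu(\Gxx)$, both adapted from~\cite{CN1}. These are used to show that the image of $I$ is a closed ideal, that this ideal controls the inclusions $I\subset\Ind J$, and, by factorizing states, that it is proper.

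Our proof needs none of these steps, nor the restriction map itself. We extend evaluation at $x$ to a pure state on $C^*_\nu(\G)/I$. Its GNS-vector is a joint eigenvector of $C_0(X)$, and an irreducible representation with such an eigenvector is induced. The complete argument is Section~\ref{sec:eigen}.

Both ingredients have a history. Extending a point evaluation to the quotient is the device of Archbold and Spielberg~\cite{AS}, and it is used in \cite[Proposition~2.13]{CN2} as well. Our lemma on eigenvectors is a groupoid form of the atomic case of Mackey's imprimitivity theorem~\cite{Mac}. For closely related results see \cite{KTT} on transformation groups, \cite{St} on modules over ample groupoid algebras, and \cite[Lemma~1.3]{CN1} and \cite[Remark~2.15]{CN2}. The simplification comes from applying the lemma directly to the GNS-representation.

We also reprove the two applications given in~\cite{CN2}. The terms in the first one are defined in Section~\ref{sec:max}.

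\begin{mainthm}\label{thm:B}
Fix a point $x_F$ in each minimal closed invariant set $F\subset X$. Induction is a bijection from the pairs $(F,J)$, with $J$ a maximal $\G$-invariant ideal of $C^*_\nu(\G^{x_F}_{x_F})$, onto the maximal ideals of $C^*_\nu(\G)$.
\end{mainthm}

For the second one, let $[x]$ be the orbit of $x$, and let $Z_x$ be the group of elements of $\Gxx$ that are interior points of the isotropy bundle of $\G_{\overline{[x]}}$.

\begin{mainthm}\label{thm:C}
Let $\G$ be amenable, second countable and Hausdorff, and let $\Phi$ be a continuous homomorphism from $\G$ to a discrete abelian group $\Gamma$ that is injective on each isotropy group. Then $(x,\chi)\mapsto\ker\Ind(\chi\circ\Phi|_{\Gxx})$ maps $X\times\hat\Gamma$ onto $\Prim C^*(\G)$. Pairs $(x_1,\chi_1)$ and $(x_2,\chi_2)$ have the same image exactly when $\overline{[x_1]}=\overline{[x_2]}$ and $\chi_1$ agrees with $\chi_2$ on $\Phi(Z_{x_1})=\Phi(Z_{x_2})$.
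\end{mainthm}

Special cases go back to Williams~\cite{W81} and Sims--Williams~\cite{SW}. The proof in~\cite{CN2}, the shorter one in~\cite{CN3} and the extension in~\cite{CN4} all rely on the Effros--Hahn conjecture for amenable groupoids, proved by Ionescu and Williams~\cite{IW} by measure-theoretic methods. In Section~\ref{sec:graded} we replace this theorem by a direct norm estimate. The argument covers the version for nonabelian $\Gamma$ in \cite[Theorem~6.1]{CN2}. No result of \cite{CN1,CN2,CN3,CN4} is used in any of our proofs.

\section{Preliminaries}

\subsection{Groupoids and their algebras}

We assume that $X$ is locally compact Hausdorff and that the range and source maps $r,s$ are local homeomorphisms. We write $\G_x=s^{-1}(x)$, $\G^y=r^{-1}(y)$, $\G^y_x=\G^y\cap\G_x$, and $\G_Y=s^{-1}(Y)$ for invariant $Y\subset X$.

The convolution $*$-algebra $C_c(\G)$ is spanned by the spaces $C_c(W)$, where $W$ is an open bisection and functions are extended by zero. For $f\in C_c(W)$ and $f'\in C_c(W')$ we have $f*f'\in C_c(WW')$, with value $f(g)f'(g')$ at $gg'$. Also $f^**f\in C_c(X)$ and $\|f\|_\nu=\|f\|_\infty$. By a \emph{bump function at $g$} we mean a function $w\in C_c(W)$ with $w(g)=1$, for some open bisection $W\ni g$.

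Ideals of C$^*$-algebras are closed and two-sided. For an ideal $I\subset C^*_\nu(\G)$, define the closed set $F(I)\subset X$ by
$$
C_0(X)\cap I=C_0(X\setminus F(I)).
$$
Since $C_0(X)$ contains an approximate unit of $C^*_\nu(\G)$, this set is nonempty when $I$ is proper.

\subsection{Induction}\label{ssec:ind}

Let $\sigma$ be a unitary representation of $\Gxx$ on $K$. The representation $\Ind\sigma$ of $C_c(\G)$ acts by left convolution on the functions $\xi\colon\G_x\to K$ that satisfy $\xi(gh)=\sigma(h)^*\xi(g)$ for $h\in\Gxx$ and are square summable over $\G_x/\Gxx$. Choose $g_y\in\G^y_x$ for $y\in[x]$, with $g_x=x$. Evaluation at these points identifies the space with $\bigoplus_{y\in[x]}K$, and then
\begin{equation}\label{eq:matrix}
(\Ind\sigma)(f)=\big(\sigma(f_{yz})\big)_{y,z\in[x]},\qquad\text{where}\quad f_{yz}:=\sum_{h\in\Gxx}f(g_yhg_z^{-1})\,h\in\C\Gxx.
\end{equation}
Three standard facts can be read off this formula.
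\begin{enumerate}
\item[(a)] A function $q\in C_c(X)$ acts as the diagonal matrix $(q(y))_y$.
\item[(b)] $\Ind\sigma$ is irreducible if and only if $\sigma$ is (cf.~\cite{IW0}). Indeed, by (a) an operator commuting with $\Ind\sigma$ is a diagonal matrix $(T_y)_y$. Commuting with a bump function at $g_yh$ gives $T_y\sigma(h)=\sigma(h)T_x$. So the commutant consists of the constant diagonal matrices over $\sigma(\Gxx)'$.
\item[(c)] If $\|\sigma'(a)\|\le\|\sigma(a)\|$ for all $a\in\C\Gxx$, then $\|(\Ind\sigma')(f)\|\le\|(\Ind\sigma)(f)\|$ for all $f$. Indeed, the $*$-homomorphism $\sigma(a)\mapsto\sigma'(a)$ is contractive on finite matrices.
\end{enumerate}

By definition, $C^*_\nu(\Gxx)$ is the completion of $\C\Gxx$ in the norm $\sup_\sigma\|\sigma(\cdot)\|$, the supremum being over those $\sigma$ for which $\Ind\sigma$ extends to $C^*_\nu(\G)$. A direct sum of such representations attains the supremum. Hence, by~(c), every representation $\sigma$ of $C^*_\nu(\Gxx)$ induces to $C^*_\nu(\G)$, and $\Ind J:=\ker\Ind\sigma$ depends only on $J=\ker\sigma$. By~(a),
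\begin{equation}\label{eq:support}
F(\Ind J)=\overline{[x]}\quad\text{for every proper ideal}\ J\subset C^*_\nu(\Gxx).
\end{equation}

\section{Eigenvectors of the diagonal}\label{sec:eigen}

For a representation $\pi$ of $C^*_\nu(\G)$ on $H$, consider the mutually orthogonal subspaces
$$
H_y:=\{\xi\in H:\pi(q)\xi=q(y)\xi\ \text{for all}\ q\in C_c(X)\},\quad y\in X.
$$

\begin{lemma}\label{lem:eigen}
For each $x\in X$ the subspace $\bigoplus_{y\in[x]}H_y$ is invariant, and $\pi$ acts on it as $\Ind\sigma$ for a unitary representation $\sigma$ of $\Gxx$ on $H_x$.
\end{lemma}

\begin{proof}
Let $\xi\in H_y$ and let $f\in C_c(W)$ for an open bisection $W$. Since $f^**f\in C_c(X)$, we have $\|\pi(f)\xi\|^2=(f^**f)(y)\|\xi\|^2$. Thus $\pi(f)\xi=0$ if $W\cap\G_y=\emptyset$, and
\begin{equation}\label{eq:length}
\|\pi(f)\xi\|=|f(g)|\,\|\xi\|\quad\text{if}\quad W\cap\G_y=\{g\}.
\end{equation}

For $g\in\G_y$ put $u_g\xi:=\pi(w)\xi$, where $w\in C_c(W)$ is a bump function at $g$. If $w'\in C_c(W')$ is another one, choose $q\in C_c(s(W\cap W'))$ with $q(y)=1$. Then $(w-w')*q$ lies in $C_c(W\cap W')$ and vanishes at $g$, so $\pi(w-w')\xi=\pi((w-w')*q)\xi=0$. Therefore $u_g$ is a well-defined isometry on $H_y$. Applying \eqref{eq:length} to $f-f(g)w$ gives $\pi(f)\xi=f(g)u_g\xi$ for $f\in C_c(W)$, and by linearity
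\begin{equation}\label{eq:action}
\pi(f)\xi=\sum_{g\in\G_y}f(g)u_g\xi\quad\text{for all}\quad f\in C_c(\G),\ \xi\in H_y.
\end{equation}

Taking $f=q*w$ with $q\in C_c(X)$, we see that $u_g$ maps $H_{s(g)}$ into $H_{r(g)}$. A product of bump functions at composable elements $g$ and $g'$ is a bump function at $gg'$, so $u_gu_{g'}=u_{gg'}$. As $u_y=1$ on $H_y$, each $u_g\colon H_{s(g)}\to H_{r(g)}$ is unitary.

Put $\sigma(h):=u_h$ for $h\in\Gxx$, and identify $H_x$ with $H_y$ by means of $u_{g_y}$. By~\eqref{eq:action}, the operator $\pi(f)$ preserves $\bigoplus_{y\in[x]}H_y$, and its $(y,z)$-entry is $\sum_{g\in\G^y_z}f(g)\sigma(g_y^{-1}gg_z)=\sigma(f_{yz})$. This is~\eqref{eq:matrix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Evaluation at $x$ vanishes on $C_0(X)\cap I$, so it is a pure state on the image of $C_0(X)$ in $C^*_\nu(\G)/I$. A pure state on a C$^*$-subalgebra extends to a pure state on the whole algebra \cite[2.10.1]{Dix}. Let $(H,\pi,\xi)$ be the GNS-triple of such an extension, and view $\pi$ as an irreducible representation of $C^*_\nu(\G)$ that vanishes on $I$. For $q\in C_c(X)$ we have
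$$
\|\pi(q)\xi-q(x)\xi\|^2=|q(x)|^2-2|q(x)|^2+|q(x)|^2=0,
$$
so $H_x\ne0$. By Lemma~\ref{lem:eigen} and irreducibility, $\pi$ is equivalent to $\Ind\sigma$. Then $\sigma$ is irreducible by~(b), and it extends to $C^*_\nu(\Gxx)$ by the definition of this algebra. Its kernel $J$ is primitive, and $I\subset\ker\pi=\Ind J$.
\end{proof}

Note that the ideal $\Ind J$ is primitive too. Note also that, together with \eqref{eq:support}, the theorem confirms that the sets $F(I)$ are invariant.

\section{Maximal ideals}\label{sec:max}

The statement of Theorem~\ref{thm:B} involves the restriction map $f\mapsto f_{xx}$. By~\eqref{eq:matrix} it extends to a contraction $\vartheta_x\colon C^*_\nu(\G)\to C^*_\nu(\Gxx)$, and $\sigma(\vartheta_x(b))$ is the $(x,x)$-entry of $(\Ind\sigma)(b)$. As in~\cite{CN2}, put $I_x:=\vartheta_x(I)$, and call an ideal $J\subset C^*_\nu(\Gxx)$ \emph{$\G$-invariant} if $(\Ind J)_x=J$. A \emph{maximal $\G$-invariant ideal} is a maximal element among the proper $\G$-invariant ideals.

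The next lemma is \cite[Lemma~2.1 and Corollary~2.7]{CN2}. We derive it from Lemma~\ref{lem:eigen}. Cutting down by functions concentrated near $x$ is borrowed from \cite{CN1,CN2}; see also~\cite{EP}.

\begin{lemma}\label{lem:fiber}
Let $I\subset C^*_\nu(\G)$ and $J\subset C^*_\nu(\Gxx)$ be ideals. Then $I_x$ is an ideal, and $I\subset\Ind J$ if and only if $I_x\subset J$.
\end{lemma}

\begin{proof}
If $v$ and $w$ are bump functions at $g,k\in\G_x$, then $(v^**f*w)(h)=f(ghk^{-1})$ for $h\in\Gxx$. With $g=g_y$ and $k=g_z$, this shows that the $(y,z)$-entry of $(\Ind\sigma)(b)$ is $\sigma(\vartheta_x(v^*bw))$, which gives the equivalence. With $g,k\in\Gxx$, it shows that $\vartheta_x(v^*bw)=g^{-1}\vartheta_x(b)k$. So it only remains to see that $I_x$ is closed.

Take a net of functions $q_i\in C_c(X)$ with $0\le q_i\le1$, $q_i(x)=1$ and supports shrinking to~$x$. Let $b\in I$ and $t<\inf_i\|q_ibq_i\|$. In a faithful representation of $C^*_\nu(\G)$ choose unit vectors with $|(bq_i\xi_i,q_i\zeta_i)|>t$. Let $\pi$ be the ultrapower of this representation along an ultrafilter containing the tails of the net. The vectors $\xi=(q_i\xi_i)_i$ and $\zeta=(q_i\zeta_i)_i$ have norm at most $1$, and they lie in $H_x$ because $\|qq_i-q(x)q_i\|\to0$ for $q\in C_c(X)$. By Lemma~\ref{lem:eigen},
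$$
t\le|(\pi(b)\xi,\zeta)|=|(\sigma(\vartheta_x(b))\xi,\zeta)|\le\|\vartheta_x(b)\|.
$$
As $q_ibq_i\in I$ and $\vartheta_x(q_ibq_i)=\vartheta_x(b)$, it follows that $I_x$ is isometric to the Banach space $I/(I\cap\ker\vartheta_x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The lemma gives $I\subset\Ind I_x$ and $(\Ind J)_x\subset J$, whence $\Ind((\Ind J)_x)=\Ind J$. So $J\mapsto\Ind J$ is an order isomorphism from the proper $\G$-invariant ideals of $C^*_\nu(\Gxx)$ onto the set $\mathcal I_x$ of proper ideals induced from $x$, with inverse $I\mapsto I_x$.

If $M$ is a maximal ideal, then $M\in\mathcal I_x$ for every $x\in F(M)$ by Theorem~\ref{thm:A}. By~\eqref{eq:support}, every orbit in $F:=F(M)$ is then dense in $F$. So $F$ is minimal, and $M$ is a maximal element of~$\mathcal I_{x_F}$.

Conversely, let $F$ be minimal and let $M$ be a maximal element of $\mathcal I_{x_F}$, so that $F(M)=F$. If $I\supset M$ is a proper ideal, then $F(I)$ is a nonempty closed invariant subset of $F$, hence contains~$x_F$. By Theorem~\ref{thm:A}, $I$ is contained in an element of $\mathcal I_{x_F}$, which must be $M$. So $M$ is a maximal ideal.

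Thus $(F,J)\mapsto\Ind J$ is a bijection, with inverse $M\mapsto(F(M),M_{x_{F(M)}})$.
\end{proof}

\section{Primitive ideals of graded groupoids}\label{sec:graded}

In this section $\G$ is amenable, second countable and Hausdorff. We use the following standard consequences of amenability, see \cite[Section~5.6]{BO}. It passes to $\G_F$ for closed invariant $F$. It implies $C^*(\G)=C^*_r(\G)$, so restriction to $X$ defines a faithful conditional expectation $E\colon C^*(\G)\to C_0(X)$. Finally, it provides a net $(\zeta_i)_i$ in $C_c(\G)$ such that
\begin{equation}\label{eq:amenable}
\sum_{k\in\G^y}|\zeta_i(k)|^2\le1\ \ \text{for all}\ y\in X,\qquad\zeta_i*\zeta_i^*\to1\ \ \text{uniformly on compact sets}.
\end{equation}

Let $\Phi\colon\G\to\Gamma$ be a continuous homomorphism into a discrete group, and assume that
\begin{equation}\label{eq:hyp}
\Phi\ \text{maps}\ Z_x\ \text{injectively into the center of}\ \Gamma\ \text{for every}\ x\in X.
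\end{equation}
The subgroup $Z_x$ is normal in $\Gxx$, so by \eqref{eq:hyp} it is central. Hence an irreducible representation of $C^*(\Gxx)$ with kernel $J$ is given on $Z_x$ by $\chi_J\circ\Phi$, for a character $\chi_J$ of $\Phi(Z_x)$ that depends only on $J$.

\begin{thm}\label{thm:graded}
The primitive ideals of $C^*(\G)$ are exactly the ideals $\Ind J$ with $x\in X$ and $J\in\Prim C^*(\Gxx)$. The group $\Phi(Z_x)$ depends only on $\overline{[x]}$. Two pairs $(x_1,J_1)$ and $(x_2,J_2)$ give the same ideal if and only if $\overline{[x_1]}=\overline{[x_2]}$ and $\chi_{J_1}=\chi_{J_2}$.
\end{thm}

This contains \cite[Theorem~6.1]{CN2}, where $\Phi$ is required to be injective on all of $\Gxx$; that requirement was already relaxed in \cite[Section~2]{CN4}. Theorem~\ref{thm:C} is a special case, since under its hypotheses the irreducible representations of $\Gxx$ are the characters $\chi\circ\Phi$, $\chi\in\hat\Gamma$.

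\smallskip

For closed invariant $F$, restriction identifies $C^*(\G_F)$ with the quotient of $C^*(\G)$ by the ideal generated by $C_0(X\setminus F)$, see \cite[Chapter~5]{W19}. Passing to $\G_F$ changes neither the groups $Z_x$ nor induction from $x\in F$. Taking $F=F(\ker\pi)$, we may therefore concentrate on irreducible representations $\pi$ that are faithful on $C_0(X)$. Call such representations \emph{full}, and assume until the proof of the theorem that one exists.

Let $N$ be the interior of the isotropy bundle of $\G$. Then $N\cap\G^y_y\subset Z_y$ for all $y$, with equality if $[y]$ is dense. The following is a familiar Baire category argument, cf.~\cite[Section~2]{SW} and \cite[Lemmas~5.2 and~6.2]{CN2}.

\begin{lemma}\label{lem:generic}
If $\pi$ is a full representation on $H$ and $U\subset X$ is nonempty, open and invariant, then $\pi(C_c(U))H$ is total in $H$. Moreover, there is $x\in X$ with dense orbit such that $\Gxx=Z_x$.
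\end{lemma}

\begin{proof}
The closed span of $\pi(C_c(U))H$ equals that of $\pi(C_c(\G_U))H$. It is invariant and nonzero, so it is $H$. Since $\pi$ is faithful on $C_0(X)$, it follows that $U$ is dense. Applying this to the saturations of the sets in a countable base, we see that the points with dense orbit form a residual set.

Cover $\G$ by countably many open bisections $W_n$, and let $C_n:=\{r(g):g\in W_n,\ r(g)=s(g)\}$. This set is closed in $r(W_n)$, so $C_n\setminus C_n^\circ$ is nowhere dense. If $x$ avoids all the sets $C_n\setminus C_n^\circ$, then $\Gxx\subset N$. By Baire's theorem some such $x$ has dense orbit.
\end{proof}

Put $A:=\Phi(N)$, and for $a\in A$ put $S_a:=N\cap\Phi^{-1}(a)$ and $U_a:=r(S_a)$. By~\eqref{eq:hyp}, the element $a$ is central and $S_a$ is an open bisection. As $N$ is stable under conjugation, so is $S_a$. Hence the nonempty open set $U_a$ is invariant, and it contains every point with dense orbit. Therefore
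\begin{equation}\label{eq:A}
\Phi(Z_y)=A\quad\text{whenever}\ [y]\ \text{is dense}.
\end{equation}
In particular, $A$ is a central subgroup of $\Gamma$.

The bisections $S_a$ give central multipliers, in the spirit of \cite{CKSS} and \cite[Lemma~6.7]{CN2}. Let $z_a$ be the indicator function of $S_a$. Left convolution by $z_a$ preserves $C_c(\G_{U_a})$, and for $f,f'\in C_c(\G_{U_a})$ and $b\in C_c(\G)$ we have
$$
(z_a*f)^**(z_a*f')=f^**f',\qquad z_a*(b*f)=b*(z_a*f).
$$
So for a full representation $\pi$, the map $\pi(f)\xi\mapsto\pi(z_a*f)\xi$ extends, by Lemma~\ref{lem:generic}, to an isometry of $H$ commuting with $\pi$. By Schur's lemma it is a scalar $\chi_\pi(a)$, that is,
\begin{equation}\label{eq:central}
\pi(z_a*f)=\chi_\pi(a)\pi(f)\quad\text{for all}\quad f\in C_c(\G_{U_a}).
\end{equation}
This identity has two immediate consequences.
\begin{enumerate}
\item[(i)] If $\pi$ and $\rho$ are full and $\ker\pi\subset\ker\rho$, then $\chi_\pi=\chi_\rho$.
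\item[(ii)] If $[y]$ is dense and $\sigma$ is an irreducible representation of $\G^y_y$, then $\Ind\sigma$ is full and $\sigma(n)=\chi_{\Ind\sigma}(\Phi(n))1$ for $n\in Z_y$. To see this, take $a=\Phi(n)$ and $f\in C_c(U_a)$ with $f(y)=1$ in~\eqref{eq:central}, and compare the $(y,y)$-entries.
\end{enumerate}

The next proposition replaces the Effros--Hahn conjecture. The last step of its proof is the argument by which Exel~\cite{Ex} deduces amenability of a Fell bundle from the approximation property.

\begin{prop}\label{prop:kernel}
Let $x$ be as in Lemma~\ref{lem:generic} and let $\pi$ be full. Then $\chi_\pi$ is a character of $A$ and $\ker\pi=\ker\Ind(\chi_\pi\circ\Phi|_{\Gxx})$.
\end{prop}

\begin{proof}
Write $\chi=\chi_\pi$. Theorem~\ref{thm:A} gives an irreducible representation $\sigma$ of $\Gxx=Z_x$ such that $\ker\pi\subset\ker\rho$, where $\rho:=\Ind\sigma$. By (i) and (ii), $\chi_\rho=\chi$ and $\sigma=\chi\circ\Phi$, so $\chi$ is a character. It remains to prove that $\ker\rho\subset\ker\pi$.

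\smallskip

\emph{Step 1: $\|\pi(f)\|\le\|\rho(f)\|$ for $f\in C_c(\Phi^{-1}(A))$.}

Let $B$ be the closure of $C_c(\Phi^{-1}(e))$ in $C^*(\G)$. Since $\Phi$ is injective on $\Gxx$, formula~\eqref{eq:matrix} shows that for $b\in B$ the diagonal entries of $\rho(b)$ are the numbers $E(b)(y)$, $y\in[x]$. If $\rho(b)=0$, then $E(b^*b)$ vanishes on a dense set, so $b=0$. Thus $\rho$ is isometric on the C$^*$-algebra $B$.

Now write $f$ as a finite sum of functions $f^a\in C_c(\Phi^{-1}(a))$, $a\in A$. Let $U\ni x$ be the intersection of the corresponding sets $U_{a^{-1}}$. For $q\in C_c(U)$ with $0\le q\le1$, put
$$
f':=\sum_a\chi(a)\,z_{a^{-1}}*q*f^a\in B.
$$
By~\eqref{eq:central}, $\pi(f')=\pi(q*f)$ and $\rho(f')=\rho(q*f)$. Hence
$$
\|\pi(q)\pi(f)\|\le\|f'\|=\|\rho(f')\|\le\|\rho(f)\|.
$$
As $q$ runs through an approximate unit of $C_0(U)$, we have $\pi(q)\to1$ strongly by Lemma~\ref{lem:generic}, and the claim follows.

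\smallskip

Let $\Psi\colon\G\to\Gamma/A$ be the composition of $\Phi$ with the quotient map. For $f\in C_c(\G)$ and $c\in\Gamma/A$, let $f_c$ be the restriction of $f$ to the clopen set $\Psi^{-1}(c)$.

\smallskip

\emph{Step 2: $\|\pi(f_c)\|\le\|\rho(f)\|$ for all $f\in C_c(\G)$ and $c\in\Gamma/A$.}

Step 1 applied to $f_c^**f_c$ gives $\|\pi(f_c)\|\le\|\rho(f_c)\|$. For $d\in\Gamma/A$, let $P_d$ be the projection onto the coordinates $y\in[x]$ with $\Psi(g_y)=d$. Since $\Psi$ is trivial on $\Gxx$, formula~\eqref{eq:matrix} gives $\rho(f_c)=\sum_dP_{cd}\,\rho(f)P_d$. The norm of this operator is at most $\|\rho(f)\|$.

\smallskip

\emph{Step 3: $\ker\rho\subset\ker\pi$.}

Fix an index $i$ in~\eqref{eq:amenable}. Define $t_d\in C_c(X)$, for $d\in\Gamma/A$, and a continuous function $m_i$ on $\G$ by
$$
t_d(y):=\Big(\sum_{k\in\G^y,\ \Psi(k)=d}|\zeta_i(k)|^2\Big)^{1/2},\qquad m_i(g):=\sum_dt_{\Psi(g)d}(r(g))\,t_d(s(g)).
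$$
Only finitely many $t_d$ are nonzero, say $n_i$ of them, and $\sum_dt_d^2\le1$. Since $(\zeta_i*\zeta_i^*)(g)=\sum_{k\in\G^{s(g)}}\zeta_i(gk)\overline{\zeta_i(k)}$, the Cauchy--Schwarz inequality gives $|\zeta_i*\zeta_i^*|\le m_i\le1$. So $m_i\to1$ uniformly on compact sets.

Let $\lambda$ be the left regular representation of $\Gamma/A$, and define a contraction $V\colon H\to H\otimes\ell^2(\Gamma/A)$ by $V\xi:=\sum_d\pi(t_d)\xi\otimes\delta_d$. For $f\in C_c(\G)$ and the pointwise product $m_if$ we have
$$
T_i(f):=\pi(m_if)=\sum_{c,d}\pi(t_{cd})\pi(f_c)\pi(t_d)=V^*\Big(\sum_c\pi(f_c)\otimes\lambda_c\Big)V.
$$
The map $f\mapsto\sum_c\pi(f_c)\otimes\lambda_c$ is a representation of $C_c(\G)$, so $T_i$ extends to a contraction on $C^*(\G)$. The double sum and Step~2 give $\|T_i(f)\|\le n_i^2\|\rho(f)\|$, so $T_i$ vanishes on $\ker\rho$.

If $f\in C_c(W)$ for an open bisection $W$, then $\|T_i(f)-\pi(f)\|\le\|m_if-f\|_\infty\to0$. Since the maps $T_i$ are contractions, $T_i(b)\to\pi(b)$ for all $b\in C^*(\G)$. Hence $\pi$ vanishes on $\ker\rho$.
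\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Ideals induced from primitive ideals are primitive by~(b). Conversely, an irreducible representation $\pi$ is full for $\G_{F(\ker\pi)}$, so its kernel is induced by Proposition~\ref{prop:kernel}.

By~\eqref{eq:support}, $\Ind J_1=\Ind J_2$ forces $\overline{[x_1]}=\overline{[x_2]}$. So suppose the orbit closures agree, and replace $X$ by this common closure. Let $\pi_j$ be induced from an irreducible representation with kernel $J_j$. Both $\pi_j$ are full. By~\eqref{eq:A} we have $\Phi(Z_{x_1})=A=\Phi(Z_{x_2})$, and by (ii) we have $\chi_{\pi_j}=\chi_{J_j}$. If $\ker\pi_1=\ker\pi_2$, these characters coincide by (i). If they coincide, then $\ker\pi_1=\ker\pi_2$ by Proposition~\ref{prop:kernel}.
\end{proof}

\begin{thebibliography}{CKSS}

\bibitem[AS]{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete C$^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

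\bibitem[BO]{BO} N.~P. Brown and N.~Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem[CKSS]{CKSS} T.~M. Carlsen, S.~Kang, J.~Shotwell and A.~Sims, \emph{The primitive ideals of the Cuntz--Krieger algebra of a row-finite higher-rank graph with no sources}, J. Funct. Anal. \textbf{266} (2014), 2570--2589.

\bibitem[CN1]{CN1} J.~Christensen and S.~Neshveyev, \emph{(Non)exotic completions of the group algebras of isotropy groups}, arXiv:2012.11446.

\bibitem[CN2]{CN2} J.~Christensen and S.~Neshveyev, \emph{Isotropy fibers of ideals in groupoid C$^*$-algebras}, arXiv:2308.10768.

\bibitem[CN3]{CN3} J.~Christensen and S.~Neshveyev, \emph{The primitive spectrum of C$^*$-algebras of \'etale groupoids with abelian isotropy}, arXiv:2405.02025.

\bibitem[CN4]{CN4} J.~Christensen and S.~Neshveyev, \emph{The ideal structure of Exel--Pardo algebras and their higher rank analogues}, arXiv:2605.23728.

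\bibitem[Dix]{Dix} J.~Dixmier, \emph{C$^*$-algebras}, North-Holland, 1977.

\bibitem[Ex]{Ex} R.~Exel, \emph{Amenability for Fell bundles}, J. Reine Angew. Math. \textbf{492} (1997), 41--73.

\bibitem[EP]{EP} R.~Exel and D.~R. Pitts, \emph{Characterizing groupoid C$^*$-algebras of non-Hausdorff \'etale groupoids}, arXiv:1901.09683.

\bibitem[IW1]{IW0} M.~Ionescu and D.~P. Williams, \emph{Irreducible representations of groupoid C$^*$-algebras}, arXiv:0712.0596.

\bibitem[IW2]{IW} M.~Ionescu and D.~P. Williams, \emph{The generalized Effros--Hahn conjecture for groupoids}, Indiana Univ. Math. J. \textbf{58} (2009), 2489--2508.

\bibitem[KTT]{KTT} S.~Kawamura, H.~Takemoto and J.~Tomiyama, \emph{State extensions in transformation group C$^*$-algebras}, Acta Sci. Math. (Szeged) \textbf{54} (1990).

\bibitem[Mac]{Mac} G.~W. Mackey, \emph{Imprimitivity for representations of locally compact groups I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 537--545.

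\bibitem[SW]{SW} A.~Sims and D.~P. Williams, \emph{The primitive ideals of some \'etale groupoid C$^*$-algebras}, Algebr. Represent. Theory \textbf{19} (2016), 255--276.

\bibitem[St]{St} B.~Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. \textbf{223} (2010), 689--727.

\bibitem[W1]{W81} D.~P. Williams, \emph{The topology on the primitive ideal space of transformation group C$^*$-algebras and C.C.R. transformation group C$^*$-algebras}, Trans. Amer. Math. Soc. \textbf{266} (1981), 335--359.

\bibitem[W2]{W19} D.~P. Williams, \emph{A tool kit for groupoid C$^*$-algebras}, Mathematical Surveys and Monographs 241, Amer. Math. Soc., 2019.

\end{thebibliography}

\end{document}
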